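\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\SEP}{SEP}
\DeclareMathOperator{\SAT}{SAT}
\DeclareMathOperator{\Robust}{Robust}
\DeclareMathOperator{\NTriv}{NonTriv}
\DeclareMathOperator{\GAP}{GAP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\id}{id}
\newcommand{\II}{\mathrm{II}}
\newcommand{\IN}{\mathrm{IN}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NP}{\mathbf{NP}}

\begin{document}

\title[The Gap Trichotomy Theorem by a single reduction]{The Gap Trichotomy Theorem for Robust Satisfiability by a Single Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

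\begin{abstract}
Ham's Gap Trichotomy Theorem determines the Boolean constraint languages for which it is $\NP$-hard to tell instances with no solution, or no nonconstant solution, from instances that are separable and robustly satisfiable. We give a short proof in which one reduction from $3\SAT$ covers all six hard co-clones. It uses no weak bases, no partial polymorphisms and no earlier hardness theorem for robust satisfiability. The same argument applies to partial assignments on any fixed number of variables, and its hardness part applies to every finite template with at least two elements whose polymorphisms are essentially unary.
\end{abstract}

\maketitle

\section{Introduction}
Schaefer~\cite{Sch} proved that the constraint satisfaction problem (CSP) over a fixed Boolean language is either tractable or $\NP$-complete. In the hard cases, the difficulty persists when satisfiable instances are promised to have many solutions: enough to separate every pair of variables, and enough to extend every locally consistent assignment on a few variables. Gaps of this kind were found for $\SAT$ by Gottlob~\cite{Got}, and for $3\SAT$, graph $3$-colouring and positive $1$-in-$3$ $\SAT$ by Abramsky, Gottlob and Kolaitis~\cite{AGK} and Jackson~\cite{Jac}. The Gap Trichotomy Theorem of Ham~\cite{Ham} classifies them over all Boolean languages.

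Two routes to such a classification are known to us. Ham starts from Jackson's theorem on $2$-robust positive $1$-in-$3$ $\SAT$, which is itself the end of a chain of reductions through not-all-equal satisfiability and graph colouring. She transfers the gap to each of six co-clones in turn, using the weak bases of Schnoor and Schnoor~\cite{SS}. Ham and Jackson~\cite{HJ} later proved the more general All or Nothing Theorem for core templates, by carrying robustness through five stages of the algebraic hardness proof. They also announced that it yields the Boolean trichotomy for assignments on any fixed number of variables. On both routes, much of the work lies in showing that robustness survives each new gadget.

Our proof avoids that work. From a $3\SAT$ formula we build one instance, together with a subinstance $I_U$ for each set $U$ of clauses of an auxiliary formula. A single lemma describes all the solutions of every $I_U$. When $U$ contains every clause, the lemma shows that the reduction is sound. When $U$ is small, it shows that the instance is robust. The hard co-clones differ only in which unary map may be applied to a solution, so they need no separate treatment.

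The ingredients are borrowed. Lemma~\ref{lem:select} is Gottlob's construction~\cite[\S3]{Got}, which replaces each variable by a majority of copies and then selects a literal from each clause; we include its short proof. Using functions as variables is the indicator construction (see Jeavons~\cite{Jea}), or the long code of Bellare, Goldreich and Sudan~\cite{BGS}. We glue such functions together as in Barto, Bul\'in, Krokhin and Opr\v{s}al~\cite{BBKO} and Dalmau and Opr\v{s}al~\cite{DO}. Imposing all locally valid constraints is the ``reflection'' of~\cite{Ham,HJ}. Our contribution is the observation that this combination proves all the hard cases directly. The easy tractable case is argued as in~\cite{Ham,Jac}.

\subsection{Organisation of the article}
Section~\ref{sec:problems} defines the problems, and Section~\ref{sec:post} states the classical results on Boolean clones that we use. Apart from these, we assume only the $\NP$-hardness of $3\SAT$. The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:hard} proves the hard cases and Section~\ref{sec:easy} the tractable ones.

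\section{Separation and robustness}\label{sec:problems}
We follow the terminology of~\cite{Ham}. A \emph{constraint language} $\Gamma$ is a set of non-empty finitary relations on a finite set $A$. A \emph{$\Gamma$-instance} $I$ has a finite set $V$ of variables and a set of constraints $\langle(v_1,\dots,v_n),r\rangle$, with $v_i\in V$ and $r\in\Gamma$ of arity~$n$. A \emph{solution} is a map $V\to A$ that sends each constrained tuple into its relation.

A \emph{pp-formula} is an existentially quantified conjunction of atomic formul{\ae} over $\Gamma\cup\{=\}$. It can be evaluated in $A$, and also in $I$, which we regard as a relational structure on $V$.

\begin{defn}
Let $\F$ be a finite set of pp-formul{\ae} and let $W\subseteq V$. An assignment $\alpha\colon W\to A$ is \emph{$\F$-compatible} if, for all $\rho\in\F$ and $w_1,\dots,w_n\in W$ such that $\rho(w_1,\dots,w_n)$ holds in $I$, the formula $\rho(\alpha(w_1),\dots,\alpha(w_n))$ holds in $A$.
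\end{defn}

Four questions can now be asked about a $\Gamma$-instance.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
$\CSP(\Gamma)$: does it have a solution?\\[0.5ex]
$\CSP_{\NTriv}(\Gamma)$: does it have a nonconstant solution?\\[0.5ex]
$\SEP(\Gamma)$: do every two distinct variables differ in some solution?\\[0.5ex]
$(k,\F)$-$\Robust(\Gamma)$: is every $\F$-compatible assignment on $k$ variables the restriction of a solution?}}
\medskip

To exclude a vacuous case, we require a YES instance of $\SEP(\Gamma)$ to have at least two variables. Write $\N_{\CSP}$ and $\N_{\NTriv}$ for the sets of NO instances of the first two problems, and $\Y_{\SEP\cap(k,\F)}$ for the set of common YES instances of the last two.

\begin{defn}
Let $N$ and $Y$ be disjoint sets of $\Gamma$-instances. Then $\Gamma$ satisfies $\GAP(N,Y)$ if every set of instances that contains $Y$ and avoids $N$ is $\NP$-hard under polynomial-time Karp reductions.
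\end{defn}

To prove $\GAP(N,Y)$, it is enough to map satisfiable $3\SAT$ formul{\ae} into $Y$ and unsatisfiable ones into $N$ in polynomial time. As usual, an infinite language counts as hard if some finite subset is hard, and as tractable if every finite subset is tractable.

\section{Background: Boolean clones}\label{sec:post}
An operation on $A$ is a \emph{polymorphism} of $\Gamma$ if applying it coordinatewise to tuples from any $r\in\Gamma$ gives a tuple of $r$. The polymorphisms form a clone $\Pol(\Gamma)$. For a set $F$ of operations, $\Inv(F)$ is the set of relations that they all preserve. The \emph{co-clone} $\langle\Gamma\rangle$ consists of the relations pp-definable from $\Gamma$. By the standard Galois correspondence~\cite{BKKR,Gei}, we have $\langle\Gamma\rangle=\Inv(\Pol(\Gamma))$, and $\Pol(\Inv(F))$ is the clone generated by $F$.

An operation is \emph{essentially unary} if it has the form $(x_1,\dots,x_n)\mapsto u(x_i)$ for some $i$ and some $u\colon A\to A$, possibly constant. We use two classical theorems.

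\begin{thm}[Post~\cite{Post}; see {\cite[Theorem 5.1]{Chen}}]\label{thm:post}
A clone on $\{0,1\}$ either consists of essentially unary operations or contains one of
\[
x\wedge y,\qquad x\vee y,\qquad \operatorname{majority}(x,y,z),\qquad x\oplus y\oplus z.\tag{$*$}
\]
\end{thm}

\begin{thm}[Schaefer~\cite{Sch}; see \cite{Chen}]\label{thm:schaefer}
If a finite Boolean language $\Gamma$ has one of the operations $(*)$ as a polymorphism, then $\CSP(\Gamma)$ is solvable in polynomial time.
\end{thm}

A clone of essentially unary operations is generated by its unary members. On $\{0,1\}$, these form a submonoid of $\{\id,\neg,c_0,c_1\}$, where $c_a$ is the constant map with value~$a$. A submonoid containing $\neg$ and one constant contains both constants, so there are exactly six submonoids. Their co-clones have the following names.
\[
\begin{array}{l|cc|cccc}
\text{co-clone}&\II_2&\IN_2&\II_0&\II_1&\II&\IN\\ \hline
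\text{unary maps besides }\id&\text{none}&\neg&c_0&c_1&c_0,c_1&\neg,c_0,c_1
\end{array}
\]
Thus $\langle\Gamma\rangle$ is one of these six co-clones exactly when all polymorphisms of $\Gamma$ are essentially unary. It is one of the first two exactly when, in addition, no polymorphism is constant.

\section{Main results}\label{sec:main}
The case $k=2$ of the following statement is the main theorem of~\cite{Ham}.

\begin{thm}[Gap Trichotomy Theorem]\label{thm:main}
Let $\Gamma$ be a constraint language on $\{0,1\}$ and let $k\geq1$.
\begin{enumerate}[\quad\rm(1)]
\item If $\langle\Gamma\rangle\in\{\II_2,\IN_2\}$, then $\GAP(\N_{\CSP},\Y_{\SEP\cap(k,\F)})$ holds for some finite set $\F$ of pp-formul{\ae} over $\Gamma$.
\item If $\langle\Gamma\rangle\in\{\II_0,\II_1,\II,\IN\}$, then $\GAP(\N_{\NTriv},\Y_{\SEP\cap(k,\F)})$ holds for some finite set $\F$ of pp-formul{\ae} over $\Gamma$.
\item Otherwise, $\SEP(\Gamma)$ is solvable in polynomial time, and so is $(k,\F)$-$\Robust(\Gamma)$ for every finite set $\F$ of pp-formul{\ae} over $\Gamma$.
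\end{enumerate}
\end{thm}

Both hard cases come from one reduction, which does not depend on the domain being Boolean.

\begin{thm}\label{thm:reduction}
Let $\Gamma$ be a finite constraint language on a finite set $A$ with $|A|\geq2$, and suppose that all polymorphisms of $\Gamma$ are essentially unary. For each $k\geq1$ there are a finite set $\F$ of pp-formul{\ae} and a polynomial-time map from $3\SAT$ formul{\ae} $\Phi$ to $\Gamma$-instances $I$ with the following properties.
\begin{enumerate}[\quad\rm(a)]
\item If $\Phi$ is unsatisfiable, then every solution of $I$ is constant. If moreover $\Gamma$ has no constant polymorphism, then $I$ has no solution.
\item If $\Phi$ is satisfiable, then $I\in\Y_{\SEP\cap(k,\F)}$.
\end{enumerate}
\end{thm}

\section{Towards the trichotomy: the hard cases}\label{sec:hard}
Fix $A$, $\Gamma$ and $k$ as in Theorem~\ref{thm:reduction}, and fix an integer $m\geq\max\{4,2k\}$. Let $\Phi$ be a $3\SAT$ formula.

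\subsection{Selecting literals}
Give each variable $x$ of $\Phi$ copies $x^1,\dots,x^{2m+1}$. Each literal $\lambda$ then has corresponding copies $\lambda^1,\dots,\lambda^{2m+1}$. Let $\Psi$ be the set of all clauses
\[
\{\lambda_1^j\mid j\in J_1\}\cup\{\lambda_2^j\mid j\in J_2\}\cup\{\lambda_3^j\mid j\in J_3\},
\]
where $\lambda_1\vee\lambda_2\vee\lambda_3$ is a clause of $\Phi$ and $J_1,J_2,J_3$ are $(m+1)$-element subsets of $\{1,\dots,2m+1\}$. Each clause of $\Psi$ has between $m+1$ and $3m+3$ literals, and $|\Psi|$ is linear in the size of $\Phi$.

A \emph{selection} on $U\subseteq\Psi$ is a map $p$ that chooses a literal $p(C)\in C$ for each $C\in U$, in such a way that no two chosen literals are complementary. Let $P_U$ be the set of selections on $U$.

\begin{lem}[after Gottlob~\cite{Got}]\label{lem:select}
If $\Phi$ is unsatisfiable, then $P_\Psi=\varnothing$. If $\Phi$ is satisfiable, then every selection on at most $m$ clauses extends to a selection on $\Psi$; in particular, $P_\Psi\neq\varnothing$.
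\end{lem}
\begin{proof}
Suppose that $p\in P_\Psi$. Assign truth values to the copies so that every literal chosen by $p$ is true, and give each variable of $\Phi$ the majority value of its copies. If a clause of $\Phi$ were false, each of its literals would have $m+1$ false copies. These would form a clause of $\Psi$ with no true literal, which is impossible. So $\Phi$ is satisfiable.

Now take an assignment satisfying $\Phi$, and let $p\in P_U$ with $|U|\leq m$. Give each copy the value of its original, and then change at most $m$ values to make the literals chosen by $p$ true. Every clause of $\Psi$ had at least $m+1$ true literals before the change, so it still has one. Extend $p$ by choosing a true literal from each clause outside $U$.
\end{proof}

\subsection{The instance}
A \emph{block} is a set $S\subseteq\Psi$ with $|S|\leq2$. Since every clause has at least two literals, $P_S$ is non-empty, and $|P_S|\leq(3m+3)^2$. A \emph{local function} is a pair $(S,f)$, where $S$ is a block and $f\colon P_S\to A$. If $q$ is a selection on a superset of $S$, we abbreviate $f(q|_S)$ to $f(q)$. The set $P_\varnothing$ has one element, so we write the local functions on the empty block as $(\varnothing,a)$, with $a\in A$.

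Take the local functions as variables, and constrain them by a single rule.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
For each $r\in\Gamma\cup\{=\}$, of arity $n$ say, impose $r$ on $(S_1,f_1),\dots,(S_n,f_n)$ whenever
\[
(f_1(q),\dots,f_n(q))\in r\quad\text{for all }q\in P_{S_1\cup\dots\cup S_n}.
\]}}
\medskip

\noindent
Then remove the equality constraints by merging variables along the equivalence relation that they generate. The result is the $\Gamma$-instance $I$. We write $[S,f]$ for the variable of $I$ that contains $(S,f)$.

There are $O(|\Psi|^2)$ local functions, the language $\Gamma$ is fixed, and each application of the rule inspects boundedly many selections. Hence $I$ is computable in polynomial time.

\begin{lem}\label{lem:encode}
If $p\in P_\Psi$ and $u$ is a unary polymorphism of $\Gamma$, then $[S,f]\mapsto u(f(p))$ is a well-defined solution of $I$.
\end{lem}
\begin{proof}
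Every restriction of $p$ is a selection. So the map $(S,f)\mapsto f(p)$ satisfies every constraint imposed by the rule, including the equalities, and it still does after composition with $u$.
\end{proof}

The next lemma is a converse that also holds locally. For $U\subseteq\Psi$, let $I_U$ be the subinstance of $I$ induced on the variables $[S,f]$ with $S\subseteq U$. In particular, $I_\Psi=I$.

\begin{lem}\label{lem:decode}
Let $\varphi$ be a solution of $I_U$, and put $u(a)=\varphi([\varnothing,a])$. Then $u$ is a polymorphism of $\Gamma$, and one of the following holds:
\begin{enumerate}[\quad\rm(i)]
\item $\varphi$ and $u$ are constant, with the same value;
\item there is $p\in P_U$ such that $\varphi([S,f])=u(f(p))$ for all local functions $(S,f)$ with $S\subseteq U$.
\end{enumerate}
\end{lem}
\begin{proof}
For a block $S\subseteq U$, regard the map $f\mapsto\varphi([S,f])$ as an operation $A^{P_S}\to A$ whose arguments are indexed by $P_S$. The rule with $S_1=\dots=S_n=S$ says precisely that this operation is a polymorphism. For $S=\varnothing$, the operation is~$u$.

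Every polymorphism is essentially unary, so there are $p_S\in P_S$ and $u_S\colon A\to A$ with $\varphi([S,f])=u_S(f(p_S))$ for all $f$. The constant function on $P_S$ with value $a$ is merged with $(\varnothing,a)$, so $u_S=u$. Thus
\begin{equation}\label{eq:block}
\varphi([S,f])=u(f(p_S))\qquad\text{for all }f\colon P_S\to A.
\end{equation}
If $u$ is constant, this gives (i).

Otherwise, choose $a,b\in A$ with $u(a)\neq u(b)$. Let $C$ be a clause in a block $S\subseteq U$. Define $g\colon P_{\{C\}}\to A$ to take the value $a$ at $p_{\{C\}}$ and $b$ elsewhere. The local function $(\{C\},g)$ is merged with $(S,q\mapsto g(q))$, so \eqref{eq:block} gives
\[
u(g(p_S))=u(g(p_{\{C\}}))=u(a).
\]
This forces $p_S(C)=p_{\{C\}}(C)$. Hence all the $p_S$ are restrictions of one map $p$ on $U$. Any two clauses of $U$ form a block, so $p$ chooses no complementary pair. Therefore $p\in P_U$, and \eqref{eq:block} gives (ii).
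\end{proof}

\subsection{The gap}
\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
If $|U|\leq2k$, then $I_U$ has at most
\[
M=(2k+1)^2\,|A|^{(3m+3)^2}
\]
variables. Let $\F$ consist of all pp-formul{\ae} over $\Gamma$ whose free and bound variables are among $x_1,\dots,x_M$, with no conjunct or quantifier repeated. This set is finite and does not depend on $\Phi$.

(a) If $\Phi$ is unsatisfiable, then $P_\Psi=\varnothing$ by Lemma~\ref{lem:select}. So Lemma~\ref{lem:decode}, with $U=\Psi$, places every solution of $I$ in case~(i). Such a solution is constant, and it provides a constant polymorphism.

(b) Suppose that $\Phi$ is satisfiable.

\emph{Separation.} Lemma~\ref{lem:encode}, with $u=\id$, gives a solution sending each $[\varnothing,a]$ to~$a$, so $I$ has at least two variables. If $[S,f]\neq[T,g]$, then equality was not imposed on $(S,f)$ and $(T,g)$. Hence $f(q)\neq g(q)$ for some $q\in P_{S\cup T}$. As $|S\cup T|\leq4\leq m$, Lemma~\ref{lem:select} extends $q$ to some $p\in P_\Psi$. The solution given by Lemma~\ref{lem:encode} for $p$ and $u=\id$ separates the two variables.

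\emph{Robustness.} Let $\alpha$ be an $\F$-compatible assignment on $[S_1,f_1],\dots,[S_k,f_k]$, and put $U=S_1\cup\dots\cup S_k$. Then $|U|\leq2k\leq m$. Take the conjunction of the constraints of $I_U$, and existentially quantify every variable other than the $k$ given ones. After renaming variables, this formula belongs to $\F$, and it holds in $I$ at the given variables. By compatibility, it holds in $A$ at their values under $\alpha$. In other words, $\alpha$ extends to a solution $\varphi$ of $I_U$.

Apply Lemma~\ref{lem:decode} to $\varphi$. In case (i), let $p'$ be any member of $P_\Psi$. In case~(ii), use Lemma~\ref{lem:select} to extend $p$ to some $p'\in P_\Psi$. In both cases, the solution $[S,f]\mapsto u(f(p'))$ of Lemma~\ref{lem:encode} extends $\varphi$, and therefore extends $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)} and \textup{(2)}]
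By Section~\ref{sec:post}, all polymorphisms of $\Gamma$ are essentially unary, and in case~(1) none is constant. If $\Gamma$ is finite, both statements follow at once from Theorem~\ref{thm:reduction}.

If $\Gamma$ is infinite, consider the four operations $(*)$ together with $c_0$ and $c_1$. For each of these that is not a polymorphism, choose a relation of $\Gamma$ that it fails to preserve. By Theorem~\ref{thm:post}, the resulting finite language has only essentially unary polymorphisms, and in case~(1) it has no constant one. Apply Theorem~\ref{thm:reduction} to this language.
\end{proof}

\begin{remark}
Choose $m$ to be also at least twice the largest arity in $\Gamma$. The separation argument then applies verbatim to each $r\in\Gamma$ in place of equality: if $\Phi$ is satisfiable, every tuple of variables not constrained by $r$ is sent outside $r$ by some solution. So the YES instances have no implied constraints, which is the stronger promise considered in~\cite{HJ}.
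\end{remark}

\section{Towards the trichotomy: the tractable cases}\label{sec:easy}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
By Section~\ref{sec:post}, some polymorphism of $\Gamma$ is not essentially unary. By Theorem~\ref{thm:post}, one of the operations $(*)$ therefore preserves $\Gamma$, and so preserves each finite subset of $\Gamma$. We may thus assume that $\Gamma$ is finite. The operations $(*)$ also preserve the unary relations $\{0\}$ and $\{1\}$. Hence Theorem~\ref{thm:schaefer} lets us test in polynomial time whether a given partial assignment extends to a solution.

To decide $\SEP(\Gamma)$, run this test on the two nonconstant assignments to each pair of variables. To decide $(k,\F)$-$\Robust(\Gamma)$, run it on each $\F$-compatible assignment on $k$ variables. There are polynomially many assignments to consider, and their compatibility can be checked in polynomial time by exhaustive search, because $\F$ is fixed and finite.
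\end{proof}

\section{Conclusion}
Gottlob's construction makes every small selection extendable, and essentially unary polymorphisms make every nonconstant local solution come from a selection. These two facts give all the hard cases of the trichotomy.

The set $\F$ produced here is large. This is permitted by Theorem~\ref{thm:main}, which, as in~\cite{Ham}, asks only for some finite $\F$. Jackson's result~\cite{Jac} for positive $1$-in-$3$ $\SAT$ uses a much smaller set, and we do not recover that refinement. Nor do we reprove the full All or Nothing Theorem~\cite{HJ}, since Lemma~\ref{lem:decode} needs every polymorphism to be essentially unary. It would be interesting to find a substitute for this lemma that applies to all hard core templates.

\end{document}
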